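# $T$-odd correlations in radiative $K^+_{\ell3}$ decays and two-pion unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong rescattering generates a $T$-odd asymmetry $A_\xi$ in $K^+\to\pi^0\ell^+\nu_\ell\gamma$ that has so far been known only at leading chiral order. We determine the $P$-wave two-pion cut of all eight structure functions to all orders in the chiral expansion, in terms of $K_{\ell4}$ form factors and the $\gamma\pi\to\pi\pi$ amplitude, and perform the angular integrations analytically. With measured $K_{e4}$ form factors we find $A_\xi=(2.7\pm0.3)\times10^{-6}$ for electrons and $(8.7\pm0.7)\times10^{-7}$ for muons. These values exceed the existing predictions by factors of about 3 and 2.4, far outside their estimated uncertainty of 20–30%. Most of the change comes from the size of the $K_{\ell4}$ form factor $G$ and from a corrected sign of the vector contribution.

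## 1 Introduction

Semileptonic kaon decays conserve $CP$ almost perfectly in the standard model, which makes them a clean place to look for new phases. In $K^+\to\pi^0\ell^+\nu_\ell\gamma$ ($K_{\ell3\gamma}$), such phases would produce an asymmetry in the triple product $\xi$ of the photon, lepton and pion momenta [1,2]. NA62 and OKA have searched for it and found results compatible with zero [3,4].

A measurement with one kaon charge is also sensitive to final-state interactions. Their electromagnetic part is of order $10^{-4}$ [5,6]. The hadronic structure functions are real at $O(p^4)$ in chiral perturbation theory (ChPT) [7], but become complex at higher orders [8]. Müller, Kubis and Meißner [1] calculated the leading imaginary parts and obtained
$$A_\xi(e)=0.9\times10^{-6},\qquad A_\xi(\mu)=3.7\times10^{-7},\tag{1}$$
with higher orders estimated at 20–30%. The axial structure functions were subsequently completed at $O(p^6)$ [9], which is the order of their imaginary parts in Ref. [1]. To our knowledge, (1) is still the best available result.

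Here we replace the chiral expansion of the imaginary parts by unitarity. The relevant process is $K^+\to\pi^+\pi^-\ell^+\nu_\ell$ followed by $\pi^+\pi^-\to\pi^0\gamma$. The first step has been measured precisely [10], and the second is fixed by the chiral anomaly up to moderate, calculable corrections. The method itself is standard. It is used for the $\pi^0$ transition form factor [11] and for $K\to\pi\ell^+\ell^-$ [12], and $K_{\ell4}$ form factors have been used to model the two-pion cut in $K\to\ell\nu\ell'^+\ell'^-$ [13].

Section 2 fixes the notation. Section 3 contains the imaginary parts, the phase space integration and the numerical results. We compare with other $T$-odd effects in Sect. 4 and conclude in Sect. 5. Input parameters and kinematical details are given in the appendices.

## 2 Phenomenology of $K^+_{\ell3\gamma}$ decays

We consider $K^+(p)\to\pi^0(p')\,\ell^+(p_\ell)\,\nu_\ell(p_\nu)\,\gamma(q)$ in the conventions of Ref. [1]. We set $M_K=1$ and write $\epsilon(a,b,c,d)=\epsilon_{\alpha\beta\gamma\delta}a^\alpha b^\beta c^\gamma d^\delta$ with $\epsilon_{0123}=+1$. An index in place of a vector is left uncontracted.

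### 2.1 Matrix element

The amplitude is
$$T=\frac{G_F}{\sqrt2}eV_{us}^*\,\varepsilon^{\mu*}\,\bar u\gamma^\nu(1-\gamma_5)\Big[V_{\mu\nu}-A_{\mu\nu}+\frac{F_\nu}{2p_\ell q}(m_\ell-\gamma\!\cdot\! p_\ell-\gamma\!\cdot\! q)\gamma_\mu\Big]v,$$
where
$$I_{\mu\nu}=i\int d^4y\,e^{iqy}\langle\pi^0|T\,V^{\rm em}_\mu(y)I_\nu(0)|K^+\rangle,\qquad I=V,A,$$
$$\sqrt2F_\nu=2p'_\nu f_+(t)+(p-p')_\nu f_1(t),\qquad t=(p-p')^2,\quad f_+(0)>0.$$
The bremsstrahlung part of $V_{\mu\nu}$ is determined by $f_+$ and $f_1$ and is real. With $W=p_\ell+p_\nu$, the structure dependent parts are
$$\begin{aligned}\sqrt2V^{\rm SD}_{\mu\nu}={}&V_1(p'_\mu q_\nu-p'q\,g_{\mu\nu})+V_2(W_\mu q_\nu-qW g_{\mu\nu})\\&+(qW\,p'_\mu-p'q\,W_\mu)(V_3W_\nu+V_4p'_\nu),\\[1mm]
-i\sqrt2A_{\mu\nu}={}&A_1\,\epsilon(\mu,\nu,p',q)+A_2\,\epsilon(\mu,\nu,q,W)\\&+\epsilon(\mu,p',q,W)\Big(\frac{A_3W_\nu}{1-W^2}+A_4p'_\nu\Big).\end{aligned}\tag{2}$$

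### 2.2 Kinematics

Let $P=p'+q$, $s=P^2=x^2$, $W^2=w^2$ and $r=M_{\pi^0}^2$. We abbreviate
$$\begin{gathered}\Delta=p'q=\tfrac12(s-r),\quad n=qW,\quad m=p'W,\quad b=pq=\Delta+n,\\
f=p'p_\ell,\quad g=p'p_\nu=m-f,\quad h=p_\ell q,\quad k=p_\ell p_\nu=\tfrac12(w^2-m_\ell^2),\\
\Pi=PW=m+n=\tfrac12(1-s-w^2),\quad X=\sqrt{\Pi^2-sw^2},\\
x_0=2M_{\pi^\pm},\quad\sigma=\sqrt{1-x_0^2/s},\quad\mu=m_\ell/w.\end{gathered}$$
As in Ref. [1], the standard cuts in the kaon rest frame are $E_\gamma^*>30$ MeV and, for electrons only, $\theta^*_{e\gamma}>\theta_c=20^\circ$.

### 2.3 The asymmetry $A_\xi$

With $\xi=\epsilon(p,q,p_\ell,p')$, the squared amplitude has the form
$$\sum_{\rm spins}|T|^2=\mathcal N\big(|T|^2_{\rm even}+\xi\,|T|^2_{\rm odd}\big),\qquad\mathcal N=8\pi\alpha G_F^2|V_{us}|^2.$$
We define
$$\Gamma_\xi=\Gamma(\xi>0)-\Gamma(\xi<0),\qquad A_\xi=\Gamma_\xi/\Gamma(K_{\ell3\gamma}).$$
At lowest order in $\alpha$, $|T|^2_{\rm odd}$ is linear in ${\rm Im}\,V_i$ and ${\rm Im}\,A_i$. The coefficients for their interference with bremsstrahlung are given in Appendix C.1 of Ref. [1], and we take them from there.

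## 3 Imaginary parts and asymmetry from unitarity

### 3.1 The two-pion cut to all orders

Only cuts in $s$ reach the physical region, since all other channels carry strangeness [1]. The intermediate state must share the quantum number $C=-1$ with $\pi^0\gamma$. This excludes $\pi^0\pi^0$ and the even partial waves of $\pi^+\pi^-$. Three-pion states are confined to the edge of phase space and are discussed in Sect. 3.4.

Inserting $\pi^+(k_1)\pi^-(k_2)$ into $I_{\mu\nu}$ gives the absorptive part
$${\rm Abs}\,I_{\mu\nu}=\frac{\sigma}{16\pi}\Big\langle\langle\pi^0|V_\mu^{\rm em}|\pi^+\pi^-,{\rm out}\rangle\,\langle\pi^+\pi^-,{\rm out}|I_\nu|K^+\rangle\Big\rangle_\pi.\tag{3}$$
Here $\langle\dots\rangle_\pi$ is the average over the direction of $Q=k_1-k_2$ in the rest frame of $P$. By time reversal invariance, (3) equals (2) with every structure function replaced by its imaginary part. The matrix elements are
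$$\begin{aligned}\langle\pi^+\pi^-,{\rm out}|V_\nu|K^+\rangle&=-H\,\epsilon(\nu,W,P,Q),\\
\langle\pi^+\pi^-,{\rm out}|A_\nu|K^+\rangle&=-i\,(FP_\nu+GQ_\nu+RW_\nu),\\
\langle\pi^0|V^{\rm em}_\mu|\pi^+\pi^-,{\rm out}\rangle&=-\tfrac12\Phi^*\,\epsilon(\mu,p',q,Q).\end{aligned}\tag{4}$$
The first two lines follow Ref. [14], which also uses $\epsilon_{0123}=+1$. The $\gamma\pi\to\pi\pi$ amplitude has the expansion $\Phi=\sum_{l\,\rm odd}\phi_l(s)P_l'(\cos\theta)$ [11]. We retain the $P$-wave $\phi_1$ and make no assumption about $F,G,R,H$.

Define $\zeta=\cos\theta_\pi$ by $QW=\sigma X\zeta$. Let $W_\perp=W-P\,\Pi/s$, so that $W_\perp^2=-X^2/s$. Since $PQ=0$ and $Q^2=-s\sigma^2$,
$$\langle Q^\gamma F\rangle_\pi=-\frac{s\sigma}{X}\langle\zeta F\rangle_\pi W_\perp^\gamma,$$
$$\langle Q^\gamma Q^\nu G\rangle_\pi=-\frac{s\sigma^2}{3}\Big[\hat G\Big(g^{\gamma\nu}-\frac{P^\gamma P^\nu}{s}\Big)+3\langle P_2(\zeta)G\rangle_\pi\frac{W_\perp^\gamma W_\perp^\nu}{W_\perp^2}\Big],$$
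and likewise for $R$ and $H$. Four combinations appear:
$$\begin{aligned}\hat G&=\tfrac32\langle(1-\zeta^2)G\rangle_\pi,&\hat F&=\frac{3\langle\zeta F\rangle_\pi}{\sigma X}+\frac{3\Pi\langle P_2G\rangle_\pi}{X^2},\\
\hat H&=\tfrac32\langle(1-\zeta^2)H\rangle_\pi,&\hat R&=\frac{3\langle\zeta R\rangle_\pi}{\sigma X}-\frac{3s\langle P_2G\rangle_\pi}{X^2}.\end{aligned}\tag{5}$$
They are real linear combinations of the $l=1$ partial waves in Eq. (2.21) of Ref. [14]. By Watson's theorem [15] they carry the $\pi\pi$ $P$-wave phase, which cancels against that of $\phi_1^*$. From now on the hatted quantities are the real functions left after removing this phase, and we set
$$\rho(s)=\frac{\sqrt2\,s\sigma^3}{96\pi}|\phi_1(s)|.$$
The sign that this choice implies is fixed in Sect. 3.2. Equation (3) becomes
$$\begin{aligned}\sqrt2\,{\rm Abs}\,A_{\mu\nu}&=-i\rho\big[\hat G\,\epsilon(\mu,\nu,p',q)+\epsilon(\mu,p',q,W)(\hat FP_\nu+\hat RW_\nu)\big],\\
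\sqrt2\,{\rm Abs}\,V_{\mu\nu}&=-\rho\hat H\,g^{\gamma\delta}\epsilon(\mu,p',q,\gamma)\,\epsilon(\nu,W,P,\delta)\\
&=\rho\hat H\det\begin{pmatrix}g_{\mu\nu}&W_\mu&P_\mu\\p'_\nu&m&r+\Delta\\q_\nu&n&\Delta\end{pmatrix}.\end{aligned}$$
Terms proportional to $q_\mu$ drop out for a real photon. Up to such terms, the Schouten identity reads
$$\epsilon(\mu,p',q,W)q_\nu=n\,\epsilon(\mu,\nu,p',q)+\Delta\,\epsilon(\mu,\nu,q,W).$$
Expanding the determinant and comparing with (2), we obtain
$$\boxed{\begin{aligned}{\rm Im}\,A_1&=-\rho\,(\hat G+n\hat F),&{\rm Im}\,V_1&=-\rho\,m\hat H,\\
{\rm Im}\,A_2&=-\rho\,\Delta\hat F,&{\rm Im}\,V_2&=\rho\,(r+\Delta)\hat H,\\
{\rm Im}\,A_3&=-\rho\,(1-w^2)\hat R,&{\rm Im}\,V_3&=0,\\
{\rm Im}\,A_4&=-\rho\,\hat F,&{\rm Im}\,V_4&=\rho\,\hat H.\end{aligned}}\tag{6}$$
This is the complete $P$-wave cut, and no chiral expansion was used to derive it. It determines ${\rm Im}\,A_2$ and ${\rm Im}\,A_4$, which vanish at leading order and for which Ref. [1] could give only upper estimates. It also shows that the ratios among the ${\rm Im}\,V_i$ found there persist to all orders in the $P$-wave.

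### 3.2 Leading order and the sign of ${\rm Im}\,V_i$

The phase of the two-pion state cancels in (3). What remains to be fixed is the sign of $\Phi^*H$ relative to $f_+$.

Let $\varphi$ be the meson matrix, with $\varphi_{11}=-\varphi_{22}=\pi^0/\sqrt2$, $\varphi_{12}=\pi^+$ and $\varphi_{13}=K^+$. The terms of a vector current with flavor matrix $\tau$ that we need are
$$V^\mu[\tau]=-i\,{\rm Tr}\,\tau[\varphi,\partial^\mu\varphi]+ic\,\epsilon^{\mu\nu\rho\sigma}\,{\rm Tr}\,\tau\,\partial_\nu\varphi\,\partial_\rho\varphi\,\partial_\sigma\varphi.$$
The second term comes from the Wess–Zumino–Witten action [16]. The constant $c$ is real, with $|c|=\sqrt2F_{3\pi}$ and $F_{3\pi}=1/(4\pi^2F_\pi^3)$.

For the electromagnetic current, $\tau={\rm diag}(2,-1,-1)/3$. For the weak current, the only non-zero entry is $\tau_{31}=-1$, where the sign is required by $f_+(0)=+1$. The anomalous terms are then
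$$V^\mu_{\rm em}\supset\frac{ic}{\sqrt2}\epsilon^{\mu\nu\rho\sigma}\partial_\nu\pi^0\partial_\rho\pi^+\partial_\sigma\pi^-,\qquad V^\mu\supset-ic\,\epsilon^{\mu\nu\rho\sigma}\partial_\nu\pi^+\partial_\rho\pi^-\partial_\sigma K^+.$$
Their matrix elements are
$$\langle\pi^0|V^{\rm em}_\mu|\pi^+\pi^-\rangle=-\frac{c}{2\sqrt2}\epsilon(\mu,p',q,Q),\qquad\langle\pi^+\pi^-|V_\nu|K^+\rangle=\frac c2\,\epsilon(\nu,W,P,Q).$$
Hence $\Phi H=-c^2/(2\sqrt2)<0$, whatever the sign of $c$ or the convention for $\epsilon$. In the usual phase convention, with $H<0$ and $G>0$, the amplitude $\Phi$ is therefore positive, as assumed in (6).

At leading order, $\phi_1=F_{3\pi}$, $\hat G=1/(\sqrt2F_\pi)$, $\hat F=0$, $\hat R=\hat G/(1-w^2)$ and $\hat H=-F_{3\pi}/\sqrt2$ [14]. Equation (6) gives
$${\rm Im}\,A_1={\rm Im}\,A_3=-\frac{s\sigma^3}{384\pi^3F_\pi^4},\qquad{\rm Im}\,V_4=-\frac{s\sigma^3}{1536\pi^5F_\pi^6}.\tag{7}$$
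The axial result agrees with Ref. [1]. The vector result agrees in magnitude, but has the opposite sign.

There is a second argument for our sign, which does not use the flavor algebra. For $\hat F=0$, (6) implies ${\rm Im}\,V_4/{\rm Im}\,A_1=-\hat H/\hat G$. This ratio is measured in $K_{e4}$ decays and is positive [10], whereas it is negative in Ref. [1].

### 3.3 Phase space integration

Substituting (6) into the squared matrix element gives
$$|T|^2_{\rm odd}=4\rho f_+(0)\big[\hat Gk_G+\hat Fk_F+\hat Rk_R-\hat Hk_H\big],\tag{8}$$
with the kernels $k_i$ of Appendix B.1.

We use Cabibbo–Maksymowicz variables [17]. Let $z$ be the cosine of the angle between $\mathbf q$ and $\mathbf W$ in the rest frame of $P$. Let $\mathbf l$ be the lepton direction in the rest frame of $W$, with $\mathbf q$ along the third axis and $\mathbf p'$ in the first–third plane. Then
$$n=\frac\Delta s(\Pi-Xz),\qquad|\xi|=\frac{Dk}{w}|l_2|,\qquad D=\frac{\Delta X}{x}\sqrt{1-z^2},$$
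and the phase space element is
$$\frac{ds\,dw^2}{(2\pi)^2}\,\frac{X}{4\pi}\,\frac{\Delta}{4\pi s}\,\frac{1-\mu^2}{8\pi}\,\frac{dz}{2}\,\frac{d\Omega_{\mathbf l}}{4\pi}.$$

The rate difference $\Gamma_\xi$ is the integral of $\frac12\mathcal N|\xi|\,|T|^2_{\rm odd}$. The factor $|\xi|$ simplifies both angular integrations:

- $|l_2|\,d\Omega_{\mathbf l}/4\pi$ becomes $1/2$ times the uniform average $\langle\dots\rangle_\ell$ over the unit disc in $(l_1,l_3)$.
- $\sqrt{1-z^2}\,dz/2$ becomes $\pi/4$ times the average $\langle\dots\rangle_\gamma$ with weight $(2/\pi)\sqrt{1-z^2}$.

For linear $K_{\ell3}$ form factors, all averages are algebraic, for any lepton mass (Appendix B.2).

Write $\kappa_i=\langle\langle k_i\rangle_\ell\rangle_\gamma$ and $\Gamma(K_{e3})=G_F^2|V_{us}|^2f_+(0)^2I/(256\pi^3)$. Collecting factors, we find
$$\boxed{\begin{aligned}\frac{\Gamma_\xi}{\Gamma(K_{e3})}={}&\frac{\sqrt2\,\alpha}{48\pi f_+(0)I}\int_{x_0}^{1-m_\ell}\!dx\int_{m_\ell}^{1-x}\!dw\;\Delta^2\sigma^3w^2X^2(1-\mu^2)^2\\&\times|\phi_1|\big[\hat G\kappa_G+\hat F\kappa_F+\hat R\kappa_R-\hat H\kappa_H\big].\end{aligned}}\tag{9}$$

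For $m_\ell=0$ and constant $f_+$, one has $\kappa_R=0$ and, with $\eta=xw$,
$$\begin{aligned}\kappa_G&=\frac{2s}{\Delta}-1,\\
\kappa_F&=\frac{2s}{\Delta}\frac{(\Pi-\eta)(\Pi+2\eta)}{\Pi+\eta}+\frac{2s(w^2+4\Pi)}{\Pi+\eta}-4s-\Pi,\\
\kappa_H&=\frac{2s}{\Delta}\Big[\Pi+\frac{4\Pi\Delta-(2s-\Delta)w^2}{\Pi+\eta}-\frac{X^2+\Delta(\Pi+w^2)}{\Pi+s+x}\Big]-3s.\end{aligned}\tag{10}$$
Both $\Pi+\eta$ and $\Pi+s+x$ divide $X^2$, so $X^2\kappa_i$ is a polynomial in $w$. If $\hat G$ depends on $s$ alone, its contribution to the double integral in (9) reduces to
$$\frac{2}{105}\int_{x_0}^1dx\,\Delta(2s-\Delta)\,\sigma^3(1-x)^5(1+5x+x^2)\,|\phi_1|\,\hat G.\tag{11}$$

The photon energy cut does not affect (9), because $E_\gamma^*=\Delta+n>60$ MeV above the two-pion threshold. The angular cut is implemented by a subtraction from $\kappa_i$, derived in Appendix B.3.

### 3.4 Numerical results

The input is listed in Appendix A. We evaluated (9) by hand with a four-point Gauss–Jacobi rule, keeping the $K_{\ell3}$ slopes and the muon mass. The nodes and kernel values are in Appendix C.

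We first test the integration against the phase space generator of Ref. [1]. For this we use leading-order input with the decay constants chosen as in that work, namely $\hat G=3.10$ and $\hat H=-2.24$.

- For electrons, the $\hat G$ term is $1.36\times10^{-6}$, against $1.4\times10^{-6}$ in Ref. [1].
- The electron $\hat H$ term has magnitude $4.3\times10^{-7}$ in both calculations.
- For muons, the ratio of the $\hat H$ and $\hat G$ terms has magnitude $0.167$ in both.
- The ratio of the muon $\hat R$ and $\hat G$ terms is $-0.009$ in both.

With the physical input, (9) gives
$$\frac{\Gamma_\xi}{\Gamma(K_{e3})}=1.69\times10^{-8}\ \ (e),\qquad\frac{\Gamma_\xi}{\Gamma(K_{e3})}=3.81\times10^{-10}\ \ (\mu).$$
For electrons we divide by $\Gamma(K_{e3\gamma})/\Gamma(K_{e3})=0.633\times10^{-2}$ [9].

For muons we adopt the normalization implicit in Ref. [1], by matching our leading-order $\hat G$ term to the value $4.5\times10^{-7}$ given there. This yields $\Gamma(K_{\mu3\gamma})/\Gamma(K_{e3})=4.37\times10^{-4}$, or a branching ratio of $2.2\times10^{-5}$. Calculations with an additional angular cut give $(1.8\text{–}2.2)\times10^{-5}$ [5–7].

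**Table 1.** Contributions to $A_\xi$. "LO" denotes leading order with the sign in (7).

| | $\hat G$ | $\hat F$ | $\hat R$ | $\hat H$ | total |
|---|---|---|---|---|---|
| **electron** ($10^{-6}$) | | | | | |
| Ref. [1] | 1.4 | 0 | – | −0.43 | 0.9 |
| LO | 1.36 | 0 | – | +0.43 | 1.8 |
| this work | 2.53 | −0.34 | – | +0.48 | 2.7 |
| **muon** ($10^{-7}$) | | | | | |
| Ref. [1] | 4.5 | 0 | −0.04 | −0.75 | 3.7 |
| LO | 4.5 | 0 | −0.04 | +0.75 | 5.2 |
| this work | 8.0 | −0.06 | −0.07 | +0.82 | 8.7 |

The $\hat G$ term grows by a factor of 1.8–1.9. The measured form factor exceeds its leading-order value by 65–70%, and $\phi_1$ adds about 10%. This term alone exceeds the error estimate of Ref. [1], independently of the sign of ${\rm Im}\,V_i$.

We estimate the following relative uncertainties.

1. The amplitude $\phi_1$ contributes 5%, the accuracy to which its normalization has been tested [18].
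2. The $K_{e4}$ parameters contribute 4% for electrons and 3% for muons. The errors of $g_p$ and $g_p'$ are added linearly.
3. The unmeasured $W^2$ dependence of the $P$-wave form factors contributes 3%, judging from the measured $S$-wave slope [10].
4. Higher orders in $\alpha$ contribute 4%. This is the difference between the normalization used above and the NA62 value $0.609(6)\times10^{-2}$ [3].
5. The expansion in $\theta_c$ contributes 3.5%, for electrons only.
6. The quadrature and the terms quadratic in structure functions (Appendix B.4) contribute 1% each.

The remaining cuts are negligible on this scale. The amplitude of Appendix A has $\phi_3/\phi_1\sim10^{-3}$, and $\phi_3$ multiplies a $K_{\ell4}$ $F$-wave too small to have been observed. Three-pion states contribute about $10^{-13}$ at leading order [1], so even an enhancement by $10^4$ would not matter.

Adding the uncertainties in quadrature, we arrive at
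$$\boxed{A_\xi(e)=(2.7\pm0.3)\times10^{-6},\qquad A_\xi(\mu)=(8.7\pm0.7)\times10^{-7}.}\tag{12}$$
The error bars are phenomenological estimates, not rigorous bounds.

## 4 Comparison to other $T$-odd contributions

### 4.1 Photon loops and non-standard couplings

Reference [5] finds electromagnetic asymmetries of $-0.59\times10^{-4}$ for electrons and $1.14\times10^{-4}$ for muons. The recalculation in Ref. [6] gives the same order of magnitude but differs by up to a factor of about two. We do not address that discrepancy.

Photon loops remain dominant. Relative to Ref. [5], the strong contribution is $-4.5\%$ for electrons and $+0.8\%$ for muons. The discrepancy between Refs. [5] and [6] is now by far the main uncertainty in the standard model prediction.

A complex non-standard vector or axial coupling $g$ gives $A_\xi=-2.5\times10^{-3}\,{\rm Im}\,g$ in the electron channel [1]. If not subtracted, strong rescattering would therefore imitate $|{\rm Im}\,g|\simeq1.1\times10^{-3}$. After subtraction, the residual uncertainty from this source corresponds to about $1\times10^{-4}$.

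### 4.2 Cut dependence

For any energy cut below 60 MeV and for $\theta_c\lesssim20^\circ$, the electron result is
$$\frac{\Gamma_\xi}{\Gamma(K_{e3})}=\Big(2.18-0.49\,\frac{\theta_c}{20^\circ}\Big)\times10^{-8}.$$
The asymmetry for such a selection follows on dividing by its measured rate. For $E_\gamma^*>10$ MeV and $\theta_{e\gamma}^*>10^\circ$, the NA62 ratio $1.715\times10^{-2}$ [3] gives $A_\xi=1.1\times10^{-6}$.

## 5 Summary and conclusions

We have determined the strong-interaction contribution to the $T$-odd asymmetry in $K^+_{\ell3\gamma}$ beyond leading chiral order.

1. Equation (6) gives the $P$-wave two-pion cut of all eight structure functions, to all orders, in terms of four $K_{\ell4}$ form factors and one $\gamma\pi\to\pi\pi$ partial wave.
2. Its leading-order limit confirms the axial result of Ref. [1] and reverses the sign of the vector result. The two contributions add.
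3. The five-dimensional phase space integral reduces to the double integral (9), with algebraic kernels for either lepton.
4. The resulting asymmetries (12) are about 3 and 2.4 times the previous values, with estimated uncertainties of about 10%.

The strong-phase background to a search for $CP$ violation in this decay is thus tied to quantities measured in other processes.

## Appendix A: Numerical parameters

Following Ref. [1], we use $M_K=493.68$, $M_{\pi^0}=134.98$, $M_{\pi^\pm}=139.57$, $m_\mu=105.658$ and $F_\pi=92.4$ MeV. We take $f_+(0)=0.998$ and the slopes $\lambda_+=0.0275$, $\lambda_0=0.016$, which correspond to
$$f_+(t)/f_+(0)=1+0.3679\,t,\qquad f_1(t)=f_+(t)-0.1423\,f_+(0).$$
The $K_{e3}$ integral is $I=0.1067$ [9].

The $K_{e4}$ data [10] give
$$\hat G=g_p+g_p'(s/x_0^2-1),\qquad\hat H=h_p,\qquad\sigma X\hat F=f_p,$$
$$g_p=4.95(9),\quad g_p'=0.51(12),\quad h_p=-2.27(10),\quad f_p=-0.274(29).$$
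The experiment fits a constant $f_p$, whereas threshold behavior requires $f_p\propto\sigma X$. Over the bulk of $K_{e4}$ phase space $\sigma X\simeq0.11(2)$, so we take $\hat F=-2.5(5)$. Using $f_p/(\sigma X)$ at each node instead changes the electron $\hat F$ term by 2%. For the very small $\hat R$ term we use the leading-order relation $\hat R=\hat G/(1-w^2)$.

For $\phi_1$ we project the dispersive amplitude of Ref. [19] onto the $P$-wave. With $M=M_{\pi^\pm}$, this gives
$$\begin{aligned}\frac{|\phi_1|}{F_{3\pi}}\simeq{}&1+3M^2\bar C+\bar D\Big[s^2+\frac{(s-3M^2)^2}{2}+\frac{\sigma^2(s-M^2)^2}{10}\Big]\\&+\frac{s}{96\pi^2F_\pi^2}\Big[\frac23+2\sigma^2-\sigma^3\log\frac{1+\sigma}{1-\sigma}-\frac{s}{10M^2}\Big],\end{aligned}$$
where $\bar C=0.93\ {\rm GeV}^{-2}$ and $\bar D=2.12\ {\rm GeV}^{-4}$ [19]. We have dropped the crossed-channel and two-loop unitarity terms left over after three subtractions. We estimate them at the percent level or below. In our units $F_{3\pi}=3.863$.

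## Appendix B: Kinematical factors

### B.1 Kernels

In this appendix $f_+$ and $f_1$ are evaluated at $t=w^2+2n$ and divided by $f_+(0)$. We define
$$\tilde f_i=f_i(t)+\frac\Delta n\big[f_i(t)-f_i(w^2)\big],$$
which equals $f_i(t+2\Delta)$ for linear form factors.

Let $d_i$ and $d_i^5$ be the coefficients of $f_+\,{\rm Im}\,V_i$ and $f_+\,{\rm Im}\,A_i$ in Ref. [1]. Using $1=r+2\Delta+2\Pi+w^2$, they simplify to
$$\begin{aligned}d_1&=\frac{4f}{h}-\frac{4(r+m)}{b},&d_1^5&=\frac{4(f-g)}{b}-\frac{4f}{h},\\
d_2&=\frac{4(k+m_\ell^2)}{h}-\frac{4(m+w^2)}{b}-4,&d_2^5&=\frac{4(f-g)}{b}+\frac{4k}{h}+4,\\
d_4&=\frac{2(nr-2\Delta g)}{h},&d_4^5&=\frac{2[r(2k+n)-2\Delta g-4fg]}{h}.\end{aligned}$$
By (6), the required combinations are $d_1^5$ for $\hat G$, $nd_1^5+\Delta d_2^5+d_4^5$ for $\hat F$, $(1-w^2)d_3^5$ for $\hat R$, and $-md_1+(r+\Delta)d_2+d_4$ for $\hat H$. Each is multiplied by $-1/4$. The terms of Ref. [1] with $f_1$ and with form factor differences combine in the same way. The result is
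$$\begin{aligned}k_G={}&\frac fh f_+-\frac{f-g}{b}\tilde f_++\frac{m_\ell^2}{2}\Big(\frac{f_1}{h}-\frac{\tilde f_1}{b}\Big),\\
k_F={}&\Big[g-f-\Delta+\frac{nf+\Delta g+2fg-\Delta k-r(k+n/2)}{h}\Big]f_+\\&+\frac{m_\ell^2}{4}\Big[\frac{2n+\Delta+2g}{h}-2\Big]f_1,\\
k_R={}&\frac{m_\ell^2}{4h}\big[2(2g-\Delta)f_++(n+2k)f_1\big],\\
k_H={}&\Big[m+r+\Delta+\frac{mf+\Delta g-(r+\Delta)(k+m_\ell^2)-nr/2}{h}\Big]f_+\\&-\frac{m\Pi-(r+\Delta)w^2}{b}\tilde f_+-\frac{m_\ell^2\Delta}{4h}f_1.\end{aligned}$$

### B.2 Angular averages

Let $\beta=(w-m_\ell)/(w+m_\ell)$. In the rest frame of $W$,
$$h=\frac{n(1-2\beta l_3+\beta^2)}{(1+\beta)^2},\qquad f=\frac{mh}{n}+\frac{\Delta k}{n}l_3-\frac{kD}{wn}l_1,$$
with $D^2=2\Delta\Pi n-sn^2-\Delta^2w^2$.

On the disc, $l_3$ has the semicircle distribution, and $l_1^2$ averages to $(1-l_3^2)/3$ at fixed $l_3$. The factor $1/(1-2\beta l_3+\beta^2)$ generates the Chebyshev polynomials that are orthonormal for this distribution. With the additional weight $1/h$, the means of $l_3$, $l_3^2$ and $l_1^2$ are therefore $\beta/2$, $(1+\beta^2)/4$ and $(3-\beta^2)/12$. It follows that
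$$\langle f\rangle_\ell=\frac{m(1+\mu^2)}{2},\qquad\Big\langle\frac1h\Big\rangle_\ell=\frac{(1+\beta)^2}{n},\qquad\Big\langle\frac fh\Big\rangle_\ell=\frac mn+\frac{\beta^2\Delta w^2}{n^2},$$
$$\Big\langle\frac{f^2}{h}\Big\rangle_\ell=\frac{m^2(1+\mu^2)}{2n}+\frac{(w-m_\ell)^2}{n}\Big[\frac{\beta^2\Delta^2w^2}{3n^2}+\frac{3-\beta^2}{12}\Big(\frac{2\Delta\Pi}{n}-s\Big)\Big].$$

After substituting $m=\Pi-n$, only powers of $n$ and the factor $1/b$ remain. Their averages follow from
$$\Big\langle\frac{1}{a-Xz}\Big\rangle_\gamma=\frac{2}{a+\sqrt{a^2-X^2}}$$
and its derivatives with respect to $a$:
$$\langle n\rangle_\gamma=\frac{\Delta\Pi}{s},\qquad\Big\langle\frac1b\Big\rangle_\gamma=\frac{2s}{\Delta(\Pi+s+x)},\qquad\Big\langle\frac1n\Big\rangle_\gamma=\frac{2s}{\Delta(\Pi+\eta)},$$
$$\Big\langle\frac1{n^2}\Big\rangle_\gamma=\frac{x}{\Delta w}\Big\langle\frac1n\Big\rangle_\gamma,\qquad\Big\langle\frac1{n^3}\Big\rangle_\gamma=\Big(\frac{x}{\Delta w}\Big)^3,\qquad\Big\langle\frac1{n^4}\Big\rangle_\gamma=\frac\Pi\eta\Big(\frac{x}{\Delta w}\Big)^4.$$
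For example, for $m_\ell=0$ and $f_+=1$,
$$\kappa_G=\Big\langle\frac\Pi n-1+\frac{\Delta w^2}{n^2}\Big\rangle_\gamma=\frac{2s}{\Delta}\,\frac{\Pi+\eta}{\Pi+\eta}-1,$$
which is the first line of (10).

### B.3 The angular cut

Set $m_e=0$. Let $\theta$ and $\psi$ be the polar and azimuthal angles of the positron around the photon in the kaon rest frame. For small $\theta$,
$$d\Omega_{\mathbf l}=\frac{w^2b^2}{n^2}\,\theta\,d\theta\,d\psi,\qquad|\xi|=DE_e^*\,\theta|\sin\psi|,\qquad h=\tfrac12E_e^*b\,\theta^2.$$
Let $N_i$ be the coefficient of $1/h$ in $k_i$, evaluated at the collinear point $f=\Delta w^2/(2n)$. The cone $\theta<\theta_c$ contributes $2\theta_cDw^2bN_i/(\pi n^2)$ to the isotropic lepton average of $|\xi|k_i$. The full isotropic average of $|\xi|$ is $Dw/4$. The cut therefore amounts to
$$\kappa_i\to\kappa_i-\frac{8\theta_c}{\pi}\,w\Big\langle\frac{bN_i}{n^2}\Big\rangle_\gamma+O(\theta_c^3).\tag{B.1}$$
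The $\theta_c^2$ term vanishes in the $\psi$ integration.

The remainder is not enhanced at small $w$, where the lepton pair is strongly boosted. To see this, fix $\theta$ and average over the direction of $\mathbf P$. The weight $|\xi|$ again produces a uniform average over a unit disc. The integrand consists of terms $U^{-i}V^{-j}$ with $i,j\ge2$, where $U=Pq/E_\gamma^*$ and $V=Wp_e/E_e^*$.

The disc average of $(a-\mathbf b\cdot\mathbf y)^{-3}$ is $(a^2-\mathbf b^2)^{-3/2}$. One Feynman parameter then gives
$$\Big\langle\frac{1}{U^2V}\Big\rangle_{\rm disc}=\frac{2}{x(\Pi+\eta)\big[1-(\Pi-\eta)(1-\cos\theta)\big]}.$$
All higher powers follow by differentiating with respect to $P^0$ and $W^0$ at fixed $|\mathbf P|$. Since $\Pi-\eta<0.35$, the last bracket varies by about 2% at most across the cone, for any $w$. We assign a relative error $\theta_c^2\simeq12\%$ to the subtraction in (B.1).

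### B.4 Terms quadratic in structure functions

Let $\mathbf N$ and $\mathbf K$ be the $O(p^4)$ and absorptive parts of the vector $\sqrt2\,\varepsilon^{\mu*}(V^{\rm SD}-A)_{\mu\nu}$ in the rest frame of $W$. Their interference has no lepton pole. For $m_\ell=0$, only the antisymmetric part of the lepton tensor survives the weighting with ${\rm sign}\,\xi$. It adds
$$-\frac{2w}{D}\sum_{\rm pol}{\rm Re}\,(N_3K_1^*-N_1K_3^*)$$
to $|T|^2_{\rm odd}$. For constant real structure functions and $f_+(0)\simeq1$, this gives
$$\delta\kappa_G=\frac{A_2\Delta\Pi}{2s},\qquad\delta\kappa_F=\frac{A_2\Delta X^2}{2s},\qquad\delta\kappa_H=\frac\Delta2(V_1\Pi+V_2w^2).$$
With $V_1=-1.24$, $V_2=-0.19$ and $A_2=0.30$ [1], these are about $0.01$, $0.002$ and $-0.03$. They change $A_\xi$ by less than 1%. We omit them and assign the same uncertainty to the muon channel.

## Appendix C: Quadrature

Put $L=1-x_0-m_\ell$, $x=x_0+Lu$ and $w=m_\ell+L(1-u)v$. In both channels, the measure in the first line of (9) is $u^{3/2}(1-u)^4v^2(1-v)\,du\,dv$ times a smooth function. The two-point Gauss–Jacobi rules for these weights are:

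- $u=0.2030,\ 0.5339$, with normalized weights $0.6060,\ 0.3940$;
- $v=0.3694,\ 0.7735$, with normalized weights $0.4293,\ 0.5707$.

The double integral in (9) becomes $\mathcal M\sum_j\Omega_j\,|\phi_1|\,[\dots]_j$, where $[\dots]_j$ is the bracket in (9) at node $j$. The total measures are $\mathcal M_e=3.726\times10^{-7}$ and $\mathcal M_\mu=1.375\times10^{-8}$.

**Table 2.** Nodes, weights and kernels. For electrons, the second number in each kernel entry is the subtraction (B.1) at $\theta_c=20^\circ$.

| | $x$ | $w$ | $\Omega_j$ | $\kappa_G$ | $\kappa_F$ | $\kappa_H$ | $\kappa_R$ | $\lvert\phi_1\rvert/F_{3\pi}$ |
|---|---|---|---|---|---|---|---|---|
| $e$ | 0.6536 | 0.1279 | 0.2126 | 4.020 − 0.782 | 1.919 − 0.439 | 2.192 − 0.432 | 0 | 1.086 |
| | 0.6536 | 0.2679 | 0.3585 | 4.164 − 1.010 | 0.767 − 0.210 | 1.145 − 0.199 | 0 | 1.086 |
| | 0.7974 | 0.0748 | 0.1582 | 3.636 − 0.851 | 1.850 − 0.507 | 2.464 − 0.504 | 0 | 1.121 |
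| | 0.7974 | 0.1567 | 0.2707 | 3.713 − 0.979 | 0.640 − 0.192 | 1.288 − 0.188 | 0 | 1.121 |
| $\mu$ | 0.6102 | 0.2790 | 0.2370 | 2.037 | 0.110 | 0.532 | −0.007 | 1.078 |
| | 0.6102 | 0.3500 | 0.2847 | 2.029 | 0.103 | 0.390 | 0.009 | 1.078 |
| | 0.6832 | 0.2520 | 0.2138 | 1.685 | −0.077 | 0.440 | −0.037 | 1.092 |
| | 0.6832 | 0.2935 | 0.2645 | 1.655 | −0.041 | 0.366 | −0.030 | 1.092 |

As a test of convergence, set $|\phi_1|\hat G=1$ and use $\kappa_G$ from (10). The four-point rule gives $1.3835\times10^{-6}$. The single integral (11), evaluated with the two-point rule for its own weight $u^{3/2}(1-u)^5$, gives $1.3828\times10^{-6}$.
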